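\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ntt}[thm]{Notation}
\newtheorem{exmp}[thm]{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ga}{\alpha}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A SHORT PROOF OF J\"ARVILEHTO'S FORMULA FOR THE JUMPING NUMBERS OF A SIMPLE COMPLETE IDEAL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The multiplier ideals $\cJ(\fa^c)$ of an ideal $\fa$ in a regular local ring decrease as the rational parameter $c$
grows. They change only at a discrete set $\cH_\fa$ of positive values, the jumping numbers of $\fa$, which measure the
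singularities of $\fa$. The general theory can be found in \cite{ELSV}.

This note gives a short proof of J\"arvilehto's formula \cite[Theorem 8.3]{J} for $\cH_\fa$, where $\fa$ is a simple
complete ideal of finite colength in a two-dimensional regular local ring $\ga$. As in \cite{J}, the residue field is
algebraically closed and nothing else is assumed. In particular, $\ga$ may have positive or mixed characteristic.

To state the formula, let $(a_1,\dots,a_n)$ be the point basis of $\fa$, and let $\gamma_1<\cdots<\gamma_{g^*}$ be the
stars of its dual graph, that is, the vertices with at least three neighbors. Put $\gamma_0:=1$, $\gamma_{g^*+1}:=n$ and
\[
b_\nu:=\frac{a_1^2+\cdots+a_{\gamma_{\nu+1}}^2}{a_{\gamma_\nu}}\qquad(\nu=0,\dots,g^*).
\]
With $\mathbb N=\{0,1,2,\dots\}$, define for $\nu<g^*$
\begin{equation}\label{Hnu}
H_\nu:=\left\{\frac{s+1}{a_{\gamma_\nu}}+\frac{t+1}{b_\nu}+\frac{m}{a_{\gamma_{\nu+1}}}
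\;\middle|\; s,t,m\in\mathbb N,\
\frac{s+1}{a_{\gamma_\nu}}+\frac{t+1}{b_\nu}\le\frac{1}{a_{\gamma_{\nu+1}}}\right\},
\end{equation}
and
\begin{equation}\label{Hg}
H_{g^*}:=\left\{\frac{s+1}{a_{\gamma_{g^*}}}+\frac{t+1}{b_{g^*}}\;\middle|\; s,t\in\mathbb N\right\}.
\end{equation}
The formula, Theorem \ref{main} below, says that $\cH_\fa=H_0\cup\cdots\cup H_{g^*}$.

The proof runs as follows. A jumping number is the minimum of $n$ ratios, one for each exceptional curve. The
\emph{first} curve at which the minimum is attained is a star or the last curve. We examine the single blow-up that
created it. The first two summands in (\ref{Hnu}) come from the two curves through the center of that blow-up, and the
third comes from the center itself. Their denominators are explained by a divisibility statement, Lemma \ref{arith}.
Conversely, given an element of $H_\nu$, we prescribe it as the ratio at $\gamma_{\nu+1}$ and obtain all other ratios by
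rounding up along the dual graph (Lemma \ref{round}). Apart from the elementary calculus of point blow-ups, the only
result quoted is the classical description of the simple ideal attached to an exceptional curve.

Several approaches to the formula are known. The original one rests on a detailed study of the inverse of the proximity
matrix. For complex plane branches, which correspond to the jumping numbers below one, Naie \cite{N} combines the
contributing divisors of Smith and Thompson \cite{ST} with local vanishing and Euclid's algorithm on Enriques diagrams,
and Tucker \cite[Chapter VI]{T} compares a branch with its approximate roots. The multiplier ideals themselves are
described through maximal contact elements in \cite{Zh} and \cite{GGGR}, and the multiplicities of the jumps are computed
in \cite{GM} and \cite{AADG}. Hyry and J\"arvilehto prove a combinatorial criterion for jumping numbers in \cite{HJ1},
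and build on it in \cite{HJ2} to obtain a formula, in terms of numerical semigroups, for every complete ideal of finite
colength. The present proof needs no vanishing theorem, generating sequence, continued fraction or semigroup, and no
induction on the number of stars.

The closest earlier work is \cite{HJ1}. From it we take identity (\ref{key}), which goes back to relations of Loeser and
Veys, its use at a minimum, and the idea of making the ratios increase away from a chosen vertex by taking integer parts
\cite[Lemmas 3.1, 3.5, 3.6 and 4.1]{HJ1}. The construction there keeps the coefficients non-negative and solves an
equation at every inner vertex, which calls for an inductive estimate \cite[Lemma 3.3]{HJ1} and a case analysis. We
observe that both requirements can be dropped, leaving a one-line recursion. Lemmas \ref{graph} and \ref{param} are
standard (cf.\ \cite[Propositions 4.1, 4.3, 6.7 and 7.2]{J}), and divisibilities like those in Lemma \ref{arith} are
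obtained from Euclid's algorithm in \cite{J} and \cite{N}. All of these are proved here. What we add, besides the shorter
recursion, is the direct proof of Lemma \ref{arith} and the reading of the formula from one blow-up.

\section{Preliminaries on complete ideals}

Blowing up the base points of $\fa$ gives a sequence of regular schemes
\[
\cX=\cX_{n+1}\xrightarrow{\pi_n}\cdots\xrightarrow{\pi_2}\cX_2\xrightarrow{\pi_1}\cX_1=\Spec\ga,
\]
where the center of $\pi_i$ is a closed point $\varsigma_i\in\cX_i$, and $\varsigma_{i+1}$ lies over $\varsigma_i$. Let
$E_i$ and $E_i^*$ be the strict and total transforms of $\pi_i^{-1}(\varsigma_i)$ on $\cX$, let $v_i$ be the order of
vanishing along $E_i$, and put $\Lambda:=\bigoplus_i\mathbb ZE_i=\bigoplus_i\mathbb ZE_i^*$.

We call $i$ \emph{proximate} to $h<i$, and write $i\succ h$, if $\varsigma_i$ lies on the strict transform of
$\pi_h^{-1}(\varsigma_h)$. The exceptional curves have simple normal crossings at every stage, so each $i>1$ is proximate
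to $i-1$ and to at most one other index. An index is a \emph{satellite} if it is proximate to two indices, and
\emph{free} otherwise. We have
\[
E_h^*\cdot E_i^*=-\delta_{h,i},\qquad E_h=E_h^*-\sum_{i:\,i\succ h}E_i^*.
\]
Hence every divisor $Z=\sum z_iE_i=\sum z_i^*E_i^*$ satisfies
\begin{equation}\label{base}
z_i=z_i^*+\sum_{h:\,i\succ h}z_h,\qquad Z\cdot E_h=-z_h^*+\sum_{i:\,i\succ h}z_i^*.
\end{equation}
The canonical divisor is $K=\sum E_i^*=:\sum\kappa_iE_i$, and (\ref{base}) gives $(K+E_h)\cdot E_h=-2$.

Let $\hat E_1,\dots,\hat E_n$ be the basis of $\Lambda$ with $\hat E_i\cdot E_h=-\delta_{i,h}$. From the theory of
Zariski and Lipman (\cite[Appendix 5]{ZS}, \cite[\S18]{L}) we use the following fact:
\emph{for each $i$ there is a simple complete ideal $\fp_i\subset\ga$ with $\fp_i\cO_\cX=\cO_\cX(-\hat E_i)$, and
$\fp_n=\fa$.} We write
\[
D:=\hat E_n=\sum d_iE_i=\sum a_iE_i^*.
\]
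The positive integers $a_i$, the orders of the transforms of $\fa$ at the points $\varsigma_i$, form the \emph{point
basis}. By (\ref{base}) all $d_i$ are positive and $a_n=1$.

A divisor $F\in\Lambda$ is \emph{antinef} if $r_i:=-F\cdot E_i\ge0$ for all $i$. In that case $F=\sum r_i\hat E_i$, so the
ideal $\fb_F:=\prod\fp_i^{r_i}$ satisfies $\fb_F\cO_\cX=\cO_\cX(-F)$. In particular, an antinef divisor is automatically
effective. For $0\ne\varphi\in\ga$ the divisor $\sum v_i(\varphi)E_i$ is antinef, because it is obtained from the
principal divisor of $\varphi$ by subtracting an effective divisor without exceptional components.

\section{The dual graph and its arithmetic}

The \emph{dual graph} has the vertices $1,\dots,n$. Two distinct vertices are \emph{neighbors}, written $h\sim i$, if
$E_h$ meets $E_i$, and then $E_h\cdot E_i=1$. The graph is a tree, which grows from the vertex $1$ in steps
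$i=2,\dots,n$. If $i$ is free, step $i$ attaches the new vertex $i$ to $i-1$. If $i$ is a satellite, proximate to $i-1$
and $h$, step $i$ inserts the new vertex into the edge between $i-1$ and $h$.

\begin{lem}\label{graph}
Every vertex has at most two smaller neighbors, and every vertex $i<n$ has exactly one larger neighbor $i^+$. A vertex $i$
is a star if and only if $i<n$, $i$ is a satellite and $i+1$ is free.
\end{lem}

\begin{proof}
When $i$ is created, its neighbors are the indices to which it is proximate. Step $i+1$ gives it the neighbor $i+1$, and
removes one of its smaller neighbors exactly when $i+1$ is a satellite. A step $l>i+1$ only adds or subdivides an edge at
$l-1>i$, so at most it replaces the larger neighbor of $i$ by $l$.
\end{proof}

\begin{ntt}\label{ntt}
Given $\nu\in\{0,\dots,g^*\}$, write
\[
\eta:=\gamma_\nu,\qquad\gamma:=\gamma_{\nu+1},\qquad a:=a_\eta,\qquad b:=b_\nu,\qquad e:=a_\gamma.
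\]
If $\gamma$ has fewer than two smaller neighbors, which can happen only for $\gamma=n$, the dummy index $0$ stands for
each missing one. We put $d_0:=0$.
\end{ntt}

\begin{lem}\label{arith}
The number $b$ is an integer, $\gcd\{a,b\}=e$ and $ab=ed_\gamma$. In particular, $a$ and $b$ divide $d_\gamma$. The two
smaller neighbors of $\gamma$ can be named $j$ and $k$ so that
\[
a\mid d_j,\qquad b\mid d_k,\qquad d_\gamma=d_j+d_k+e.
\]
\end{lem}

\begin{proof}
If $n=1$, then $a=b=e=d_\gamma=1$ and $j=k=0$. So let $n>1$, whence $\eta<\gamma$.

\smallskip
A) Let $\mu\in\{\eta,\gamma\}$. By Lemma \ref{graph}, and since $2$ is free, either $\mu=n$ or $\mu+1$ is free. As
$\varsigma_i$ lies over $\varsigma_{\mu+1}$ for $i>\mu$, no $i>\mu$ is proximate to an $h<\mu$. Put
$D_\mu:=\sum_{i\le\mu}a_iE_i^*$. By (\ref{base}), $D_\mu\cdot E_h$ equals $D\cdot E_h=0$ for $h<\mu$, equals $-a_\mu$ for
$h=\mu$, and vanishes for $h>\mu$. Thus $D_\mu=a_\mu\hat E_\mu$. Again by (\ref{base}), $D_\mu$ and $D$ have the same
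coefficients at $E_1,\dots,E_\mu$. Therefore
\begin{equation}\label{div}
a\mid d_1,\dots,d_\eta\qquad\text{and}\qquad e\mid d_1,\dots,d_\gamma.
\end{equation}
Write $E_\eta^*=\sum y_iE_i$. Intersecting $D_\gamma=e\hat E_\gamma$ with $D$ and with $E_\eta^*$ gives
\begin{equation}\label{prod}
ab=ed_\gamma\quad\text{and}\quad a=ey_\gamma,\qquad\text{so that}\quad d_\gamma=by_\gamma.
\end{equation}

B) The index $\eta+1$ is free, and no index strictly between $\eta$ and $\gamma$ is a star. By Lemma \ref{graph} there is
thus a $\tau$ with $\eta<\tau\le\gamma$ such that $\eta+1,\dots,\tau$ are free and $\tau+1,\dots,\gamma$ are satellites.
Steps $\eta+1,\dots,\tau$ attach to $\eta$ a path ending at $\tau$, and steps $\tau+1,\dots,\gamma$ insert vertices into
this path. The remaining steps, if any, build one branch hanging from $\gamma$. So the vertices $i$ with
$\eta\le i\le\gamma$ form a path
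\[
\eta\sim\cdots\sim j\sim\gamma\sim k\sim\cdots\sim\tau,
\]
and any other edge at these vertices joins $\eta$ to a smaller vertex or $\gamma$ to $\gamma^+$. Here $j=\eta$ and
$k=\tau$ are allowed. If $\tau=\gamma$, the path stops at $\gamma$ and $k=0$. The neighbors of $\gamma$ on the path are
those it had when it was created, so (\ref{base}) gives $d_\gamma=d_j+d_k+e$. Since $\eta+1,\dots,\tau$ are free,
(\ref{base}) also gives $y_\eta=\cdots=y_\tau=1$.

\smallskip
C) If $Z=\sum z_lE_l$ satisfies $Z\cdot E_i=0$, then $\sum_{l\sim i}z_l=-E_i^2z_i$. So the coefficient of $Z$ at any one
neighbor of $i$ is an integer combination of its coefficients at $i$ and at the other neighbors. We use this to walk along
the path towards $\gamma$ from each end.

First take $Z=D$, which is orthogonal to $E_i$ for $i<\gamma$. By (\ref{div}), $a$ divides its coefficients at $\eta$ and
at the smaller neighbors of $\eta$. Hence $a$ divides all its coefficients on the way from $\eta$ to $\gamma$, including
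$d_j$ and $d_\gamma$.

Next take $Z=D-d_\tau E_\eta^*$, which is orthogonal to $E_i$ for $\eta<i<\gamma$. Its coefficient at the end $\tau$ is
zero, and hence so are all its coefficients on the way from $\tau$ to $\gamma$. At $\gamma$ this says
$d_\gamma=d_\tau y_\gamma$, so $b=d_\tau$ by (\ref{prod}). At $k$ it gives $b\mid d_k$, which is also true if $k=0$.

Finally, $e$ divides $a$ by (\ref{prod}) and $b=d_\tau$ by (\ref{div}), while $\gcd\{a,b\}$ divides
$d_\gamma-d_j-d_k=e$.
\end{proof}

\section{Multiplier ideals and jumping numbers}

For a rational number $c\ge0$, the \emph{multiplier ideal} is
\[
\cJ(\fa^c):=\Gamma\big(\cX,\cO_\cX(K-\lfloor cD\rfloor)\big)\subset\ga.
\]
A rational number $c>0$ is a \emph{jumping number} if $\cJ(\fa^c)\ne\cJ(\fa^{c'})$ whenever $0\le c'<c$. To a divisor
$F=\sum f_iE_i\in\Lambda$ we attach the numbers
\[
x_i:=f_i+\kappa_i+1,\qquad\lambda_i:=\frac{x_i}{d_i}\qquad(i=1,\dots,n).
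\]
Any choice of integers $x_1,\dots,x_n$ comes from a unique $F\in\Lambda$.

\begin{lem}\label{param}
The jumping numbers of $\fa$ are the numbers $c_F:=\min_i\lambda_i$, where $F$ runs through the antinef divisors.
\end{lem}

\begin{proof}
For $0\ne\varphi\in\ga$, let $c(\varphi)$ be the number $c_F$ of the antinef divisor $F=\sum v_i(\varphi)E_i$. We have
$\varphi\in\cJ(\fa^c)$ if and only if $v_i(\varphi)+\kappa_i\ge\lfloor cd_i\rfloor$ for all $i$, that is, if and only if
$c<c(\varphi)$. The numbers $c(\varphi)$ are positive and have bounded denominators, so they are exactly the jumping
numbers. Now let $F$ be any antinef divisor, with $c_F=\lambda_i$, and choose $\varphi\in\fb_F$ with $v_i(\varphi)=f_i$.
Since $v_l(\varphi)\ge f_l$ for all $l$, we get $c(\varphi)=c_F$.
\end{proof}

Let $F\in\Lambda$ and fix a vertex $i$. The divisor
\[
F+K+\sum_lE_l-\lambda_iD=\sum_l(x_l-\lambda_id_l)E_l
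\]
has coefficient zero at $E_i$. Intersecting it with $E_i$, and using $(K+E_i)\cdot E_i=-2$ and
$D\cdot E_i=-\delta_{i,n}$, we obtain
\begin{equation}\label{key}
F\cdot E_i=2-\lambda_i\delta_{i,n}+\sum_{l\sim i}(x_l-\lambda_id_l-1).
\end{equation}

\begin{lem}\label{round}
Let $\gamma$ be a vertex, and let $c>0$ satisfy $cd_\gamma\in\mathbb Z$. Define $F\in\Lambda$ by $x_\gamma:=cd_\gamma$
and, recursively,
\[
x_l:=\lfloor\lambda_id_l\rfloor+1\quad\text{if $l\sim i$ and $l$ is farther from $\gamma$ in the tree than $i$.}
\]
Then $c_F=c$, and $F\cdot E_i\le0$ for every $i\ne\gamma$.
\end{lem}

\begin{proof}
For $i$ and $l$ as in the recursion we have $0<x_l-\lambda_id_l\le1$. So the ratios increase strictly as one moves away
from $\gamma$. In particular they are positive, and $c_F=\lambda_\gamma=c$. Let $i\ne\gamma$. In the sum in (\ref{key}),
the neighbor of $i$ nearer to $\gamma$ contributes less than $-1$, and every other neighbor contributes at most $0$. Hence
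the integer $F\cdot E_i$ is less than $1$.
\end{proof}

\section{Jumping numbers of a simple ideal}

\begin{thm}[J\"arvilehto]\label{main}
Let $\ga$ be a two-dimensional regular local ring with algebraically closed residue field, and let $\fa\subset\ga$ be a
simple complete ideal primary to the maximal ideal. With $H_0,\dots,H_{g^*}$ as in {\rm(\ref{Hnu})} and {\rm(\ref{Hg})},
\[
\cH_\fa=H_0\cup\cdots\cup H_{g^*}.
\]
\end{thm}

\begin{proof}
Given $F\in\Lambda$, put $u_l:=x_l-c_Fd_l\ge0$. For the dummy index put $x_0:=1$, so that $u_0=1$ and a dummy neighbor
adds nothing to the sum in (\ref{key}). Suppose that $\lambda_\gamma=c_F$ for some $\gamma=\gamma_{\nu+1}$. With Notation
\ref{ntt}, and with $j,k$ as in Lemma \ref{arith}, Equation (\ref{key}) then reads
\begin{equation}\label{node}
F\cdot E_\gamma=
\begin{cases}
u_j+u_k+u_{\gamma^+}-1&\text{if }\gamma<n,\\
u_j+u_k-c_F&\text{if }\gamma=n.
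\end{cases}
\end{equation}

\medskip
A) \emph{Every jumping number $c$ lies in some $H_\nu$.} By Lemma \ref{param}, $c=c_F$ with $F$ antinef. Let $\gamma$ be
the smallest vertex with $\lambda_\gamma=c$, so that $u_l>0$ for $0\le l<\gamma$. Suppose that $\gamma<n$ and that
$\gamma$ has $r$ neighbors. By (\ref{key}),
\[
0\le\sum_{l\sim\gamma}u_l\le r-2.
\]
Thus $r\ge2$, and $\gamma$ has a smaller neighbor by Lemma \ref{graph}. The sum is therefore positive, so $r\ge3$ and
$\gamma$ is a star. Hence in all cases $\gamma=\gamma_{\nu+1}$ for some $\nu\in\{0,\dots,g^*\}$.

By Lemma \ref{arith} we have $c=ex_\gamma/(ab)$, and the positive numbers
\[
s+1:=\frac ae\,u_k=\frac ae\,x_k-\frac{d_k}{b}\,x_\gamma,\qquad
t+1:=\frac be\,u_j=\frac be\,x_j-\frac{d_j}{a}\,x_\gamma
\]
are integers. Put $m:=x_\gamma-x_j-x_k\in\mathbb Z$. Multiplying $d_\gamma=d_j+d_k+e$ by $c$ gives $ce=u_k+u_j+m$, that
is,
\begin{equation}\label{c}
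c=\frac{s+1}{a}+\frac{t+1}{b}+\frac me.
\end{equation}
If $\gamma<n$, then (\ref{node}) gives $u_j+u_k\le1$. This is the inequality required in (\ref{Hnu}), and it also shows
that $m\ge ce-1>-1$. So $c\in H_\nu$. If $\gamma=n$, then $e=1$ and (\ref{node}) gives $m=-F\cdot E_n\ge0$. Replacing $s$
by $s+ma$ shows that $c\in H_{g^*}$.

\medskip
B) \emph{Every $c\in H_\nu$ is a jumping number.} Write $c$ in the form (\ref{c}) as in the definition of $H_\nu$, taking
$m=0$ if $\nu=g^*$. By Lemma \ref{arith}, $cd_\gamma$ is an integer. Let $F$ be the divisor of Lemma \ref{round}. In view
of Lemma \ref{param}, we only have to show that $F\cdot E_\gamma\le0$.

By Lemma \ref{arith},
\[
cd_j+\frac{e(t+1)}{b}=(s+1)\frac{d_j}{a}+(t+1)\frac{d_\gamma-d_k}{b}+m\,\frac{d_j}{e}
\]
is an integer greater than $cd_j$. The least such integer is $x_j$, also when $j=0$. Hence $u_j\le e(t+1)/b$. Exchanging
$(j,a,s)$ with $(k,b,t)$ gives $u_k\le e(s+1)/a$. In terms of the coprime integers $p:=a/e$ and $q:=b/e$, we thus have
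\[
u_j+u_k\le\sigma:=\frac{s+1}{p}+\frac{t+1}{q}.
\]
If $\gamma=n$, then $\sigma=c$, and $F\cdot E_n\le0$ by (\ref{node}). If $\gamma<n$, then $\sigma\le1$ by (\ref{Hnu}).
Equality would give $(s+1)q+(t+1)p=pq$, hence $p\mid s+1$ and $\sigma>1$, which is absurd. So $\sigma<1$. Since
$u_{\gamma^+}\le1$ by construction, (\ref{node}) shows that the integer $F\cdot E_\gamma$ is less than $1$, as required.
\end{proof}

\begin{exmp}
Take the point basis $(6,3,3,3,1,1,1,1)$ of \cite[Example 4.6]{J}. The dual graph is the path $1\sim3\sim4\sim7\sim8$ with
the branches $3\sim2$ and $7\sim6\sim5$, and
\[
(d_i)=(6,9,18,21,22,44,66,67),\qquad(\kappa_i)=(1,2,4,5,6,12,18,19).
\]
For $\nu=1$ we have $\gamma=7$, $(j,k)=(4,6)$ and $(a,b,e)=(3,22,1)$. The least element of $H_1$ is $c=1/3+1/22=25/66$.
Starting from $x_7=25$, the recursion of Lemma \ref{round} gives
\[
(x_i)=(3,4,7,8,9,17,25,26),\qquad(f_i)=(1,1,2,2,2,4,6,6).
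\]
So $F=\hat E_1$, which is antinef. In the other direction, part A) of the proof recovers the summands of $c$ from $F$ as
$u_6=1/3$, $u_4=1/22$ and $m=0$.
\end{exmp}

\end{document}
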